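\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\scri}{\mathscr{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bp}{\bar\partial}
\newcommand{\bz}{\bar\zeta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imm}{Im}

\title{\bf Gravitational radiation at $\scri$ for algebraically special\\ Einstein-Maxwell solutions with cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Pleba\'nski-Demia\'nski black hole is known to radiate at infinity exactly when it accelerates. We extend this characterization, for either sign of $\Lambda\neq0$, to all Einstein-Maxwell solutions with an aligned shear-free null geodesic congruence crossing $\scri$. Neither Petrov type D nor any symmetry is assumed. Gravitational radiation is absent if and only if the metric is a Kerr-Schild deformation, of a specific form, of (anti-)de Sitter space or of a massless vacuum Carter metric. We find all solutions in which electromagnetic radiation is absent too. They are Carter's non-accelerating solutions with the charge replaced by an arbitrary holomorphic function. In vacuum, in the doubly aligned type-D case, and for compact $\scri$ with non-zero rescaled Weyl tensor, the gravitational condition alone singles out Carter's solutions. Finally, when the congruence fibres $\scri$ over a sphere, the only solutions free of both kinds of radiation are Kerr-Newman-(A)dS and charged Taub-NUT-(A)dS.
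\end{abstract}

\section{Introduction}

A satisfactory notion of gravitational radiation should tell us which solutions of Einstein's equations do not radiate. For $\Lambda=0$ this question was studied long ago for algebraically special fields. Trim and Wainwright \cite{TW} found large local families of non-radiating solutions, and Lind \cite{Lind} proved that Kerr-Newman is the most general regular one. With $\Lambda\neq0$ the news tensor is not available, and a different criterion is needed.

Fern\'andez-\'Alvarez and Senovilla have provided one, based on the flux of tidal energy at the conformal boundary $\scri$ \cite{FSpos,FSneg}. In \cite{FS} they showed that the general Pleba\'nski-Demia\'nski solution radiates if and only if its acceleration parameter is non-zero; see also \cite{FPS,Pod}. They later treated Robinson-Trautman photon rockets with a Killing vector \cite{rockets}. In all these works the criterion is evaluated on an explicit metric with symmetries.

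More general results exist in vacuum. Algebraically special Einstein spaces can be reconstructed from a boundary fluid \cite{dFR,Gath}, and radiation has been linked to the dissipative terms of that fluid \cite{Arenas,Diaz}. Stationary data of perfect-fluid form are known to lead to Kerr-NUT-(A)dS metrics \cite{Muk,MPSS}. Mars and Pe\'on-Nieto \cite{MP} classified, without assuming symmetries, the algebraically special $\Lambda$-vacua with conformally flat $\scri$. Conformal flatness is stronger than absence of radiation, as the NUT examples in \cite{FS} show.

Here we consider the whole class of aligned algebraically special Einstein-Maxwell fields whose shear-free geodesic rays cross $\scri$. It is infinite-dimensional, its general solution is unknown, and it contains the Pleba\'nski-Demia\'nski and Robinson-Trautman families. We characterize its members without gravitational radiation (Theorem~\ref{t1}) and obtain in closed form those without radiation of either kind (Theorem~\ref{t2}). A coordinate-free form of the result of \cite{FS} is one of the three cases of Theorem~\ref{t3}, and Theorem~\ref{t4} is a version of Lind's theorem with $\Lambda\neq0$. The Killing vectors of these solutions come out as conclusions. The Newman-Penrose (NP) calculations are given in the appendix.

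\section{The metrics with $\Lambda$}\label{s2}

Let $(\hat g,F)$ be a smooth solution of the Einstein-Maxwell equations with $\Lambda\neq0$, with a smooth conformal completion. We denote by $\scri$ a connected open portion of the boundary and work in a neighbourhood of it. Our standing hypothesis is:
\begin{quote}
(H) There is a shear-free null geodesic congruence, whose tangent $k$ is a principal direction of $F$, and which extends smoothly and transversally to $\scri$.
\end{quote}
The case $F=0$ is allowed. Transversality is automatic for $\Lambda>0$, and it implies that the rays diverge near $\scri$.

We use the NP conventions of \cite{ES}, with units such that $\Phi_{ab}=2\Phi_a\bar\Phi_b$ and $R=4\Lambda$. Alignment means $\Phi_0=0$. We rely on the following classical theorem \cite{RRZ}, \cite[ch.~27]{ES}, which does not involve $\Lambda$. A metric has a diverging shear-free null geodesic congruence with $\Phi_{00}=\Phi_{01}=\Phi_{02}=0$ if and only if it can be written locally as
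\begin{equation}\label{metric}
\hat g=\frac{2|z|^2}{P^2}\dd\zeta\dd\bz-2\theta\left(\dd r+W\dd\zeta+\bar W\dd\bz+H\theta\right),\qquad \theta=\dd u+L\dd\zeta+\bar L\dd\bz ,
\end{equation}
where $k=\partial_r$, the functions $P>0$ and $L$ do not depend on $r$, and
\begin{equation}\label{defs}
\partial:=\partial_\zeta-L\partial_u,\quad 2\im\Sigma:=P^2(\bp L-\partial\bar L),\quad z:=r+\im\Sigma,\quad W=-zL_u+\im\partial\Sigma .
\end{equation}
Such a metric has $\Psi_0=\Psi_1=0$. Subscripts $u$ and $r$ denote derivatives. We abbreviate
\begin{equation}
p:=(\ln P)_u,\qquad S:=(\partial-L_u)\Sigma,\qquad G:=\bp\ln P-\bar L_u,\qquad K:=2P^2\re\partial G .
\end{equation}

The field equations fix the dependence on $r$. Appendix~\ref{aA} gives
\begin{gather}
\Phi_1=\frac{q}{2z^2},\qquad \Phi_2=\frac{\chi}{z}+O(r^{-2}),\qquad \Psi_2=-\frac{M}{z^3}+\frac{|q|^2}{z^3\bar z},\qquad M=m+\im N,\label{fields}\\
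H=-\frac{\Lambda}{6}r^2-pr+H_0-\frac{2mr+2N\Sigma-|q|^2}{2|z|^2},\qquad H_0=\frac K2-\frac56\Lambda\Sigma^2,\label{H}\\
N=\Sigma K-\frac43\Lambda\Sigma^3+P^2\re\left[(\partial-L_u)\bar S\right].\label{N}
\end{gather}
The real mass function $m$, the complex charge function $q$ and the radiative amplitude $\chi$ depend on $(u,\zeta,\bz)$. We write $\hat g_0$ for the metric obtained by keeping $P,L$ and setting $m=q=0$ in \eqref{H}. Thus
\begin{equation}\label{KS}
\hat g=\hat g_0+\frac{2mr-|q|^2}{r^2+\Sigma^2}\,\theta^2 .
\end{equation}
In general $\hat g_0$ is not an Einstein metric.

\subsection{Gauge freedom}

The form \eqref{metric} is preserved by holomorphic changes of $\zeta$. It is also preserved by $u\to u'(u,\zeta,\bz)$, $r\to e^{-f}r$, where $e^f=\partial_uu'$. Under the latter change
\[
(\theta,P,\Sigma,M,q)\to(e^f\theta,\ e^{-f}P,\ e^{-f}\Sigma,\ e^{-3f}M,\ e^{-2f}q).
\]
Consider the one-form
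\begin{equation}
\A:=p\,\theta+\iota_{\partial_u}\dd\theta=p\,\theta+L_u\dd\zeta+\bar L_u\dd\bz .
\end{equation}
Its two terms change by $-f_u\theta$ and $f_u\theta-\dd f$, so $\A\to\A-\dd f$. Hence, if $\A$ is closed, we can locally set $\A=0$, that is, $P_u=L_u=0$. We call this a \emph{stationary gauge}.

\subsection{The non-accelerating solutions}\label{sCarter}

We say that $(P,L)$ are \emph{Carter data} if
\begin{equation}\label{Cdata}
\A=0,\qquad \bp(P^2\bp\Sigma)=0,\qquad K-2\Lambda\Sigma^2=\epsilon=\text{constant}.
\end{equation}
Here $K$ is the Gaussian curvature of $h_2:=2P^{-2}\dd\zeta\dd\bz$. The second condition says that $P^2\bp\Sigma\,\partial_\zeta$ is a holomorphic vector field, so it either has isolated zeros or vanishes identically. Since $P$ and $\Sigma$ determine $\dd\theta$, they determine $\theta$ up to a shift of $u$.

\subsubsection*{Case of non-constant $\Sigma$}
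Away from the zeros, choose $\zeta=(y+\im\varphi)/\sqrt2$ so that $P^2\bp\Sigma=1/\sqrt2$. Then $x:=\Sigma$ depends only on $y$, and $\dd x/\dd y=P^{-2}=:\cP(x)$. Therefore
\[
h_2=\dd x^2/\cP+\cP\dd\varphi^2,\qquad K=-\cP''/2,\qquad \theta=\dd u-x^2\dd\varphi,\qquad W\dd\zeta+\bar W\dd\bz=-\cP\dd\varphi .
\]
Equations \eqref{Cdata} and \eqref{N} show that $N$ is constant and $\cP$ is quartic. With a further constant $b$, the metric becomes
\begin{gather}
\hat g=-2\theta\,\dd r-\frac{\cQ}{r^2+x^2}\theta^2+\frac{\cP}{r^2+x^2}(\dd u+r^2\dd\varphi)^2+\frac{r^2+x^2}{\cP}\dd x^2,\label{CP}\\
\cP=b+2Nx-\epsilon x^2-\frac\Lambda3x^4,\qquad \cQ=b+|q|^2-2mr+\epsilon r^2-\frac\Lambda3r^4 .\label{quartics}
\end{gather}

\subsubsection*{Case $\Sigma=l$ constant}
Now $K$ is constant, $W=0$ and $N=l(K-\frac43\Lambda l^2)$. The metric is \eqref{metric} with
\begin{equation}\label{NUT}
P=1+\frac K2\zeta\bz,\qquad L=\frac{\im l\bz}{P},\qquad 2H=K-\frac\Lambda3(r^2+5l^2)-\frac{2mr+2Nl-|q|^2}{r^2+l^2}.
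\end{equation}

For constant $m$ and $q$, \eqref{CP} and \eqref{NUT} are the known doubly aligned Einstein-Maxwell solutions of Carter and Pleba\'nski \cite{Carter,Pleb}. They are the expanding, non-accelerating members of the Pleba\'nski-Demia\'nski class. We call them \emph{Carter solutions}.

\section{Conformal space-time and infinity}

With $\Omega=1/r$, the metric $g=\Omega^2\hat g$ and the field $F$ are smooth at $\Omega=0$. There one has
\begin{equation}\label{h}
g=2\theta\,\dd\Omega+h,\qquad h=\frac\Lambda3\theta^2+\frac{2}{P^2}\dd\zeta\dd\bz .
\end{equation}
This completion agrees with the one assumed in (H). Indeed, let $\Omega'$ be the conformal factor of the latter and $v$ an unphysical affine parameter vanishing at $\scri$. Since $\Phi_{00}=0$, we have $\dd^2\Omega'/\dd v^2=O(\Omega')$. Then $\dd r/\dd v\propto\Omega'^{-2}$ integrates without a logarithm, and $1/r$ is a smooth defining function.

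A change of gauge multiplies $h$ by $e^{2f}$, so every representative of the conformal metric has the form \eqref{h} locally. Once a representative is chosen, $\partial_u$ is the projection of $k$ to $\scri$ (up to a fixed sign), normalized by $h(\partial_u,\partial_u)=\Lambda/3$. Thus $\partial_u$, $\A$, $m$, $|M|$, $|q|$ and $|\chi|$ are globally defined. Note that $\operatorname{div}_h\partial_u=-2p$.

\subsection{Null tetrad and rescaled Weyl scalars}

We use the physical tetrad
\begin{equation}\label{tetrad}
k=\partial_r,\qquad \Delta=\partial_u-H\partial_r,\qquad \delta=\frac{P}{\bar z}X,\qquad X:=\partial-W\partial_r .
\end{equation}
The vectors $(r^2k,\Delta,r\delta)$ form a null tetrad for $g$, with boundary values
\begin{equation}\label{btetrad}
\tilde k=-\partial_\Omega,\qquad \tilde l=\partial_u+\frac\Lambda6\tilde k,\qquad \tilde m=P\partial .
\end{equation}
Since $\tilde m$ is tangent to $\scri$, the normal lies in the plane of $\tilde k$ and $\tilde l$.

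The components at $\scri$ of the rescaled Weyl tensor $d_{\alpha\beta\gamma}{}^\delta=\Omega^{-1}C_{\alpha\beta\gamma}{}^\delta$ are $\phi_j=\lim r^{5-j}\Psi_j$. By Appendix~\ref{aA},
\begin{equation}\label{phis}
\phi_0=\phi_1=0,\qquad \phi_2=-M,\qquad \phi_3=-PV,\qquad \phi_4=(\bp-3\bar L_u)(P^2U),
\end{equation}
where
\begin{equation}\label{UV}
U:=-G_u-\frac{\im\Lambda}{3}\bar S,\qquad V:=(\bp-2\bar L_u)H_0+\im(\bar S_u-p\bar S)-\im\Sigma U .
\end{equation}
In particular, $\phi_3$ and $\phi_4$ depend only on $P$ and $L$. In a stationary gauge $U=-\frac{\im\Lambda}{3}\bp\Sigma$, and
\begin{equation}\label{phistat}
\phi_3=-\frac P2\bp\left(K-2\Lambda\Sigma^2\right),\qquad \phi_4=-\frac{\im\Lambda}{3}\bp\left(P^2\bp\Sigma\right).
\end{equation}
As $\Lambda\neq0$, \emph{in a stationary gauge $\phi_3=\phi_4=0$ holds exactly for Carter data}.

The Maxwell equations and the Bianchi identities also impose on $\scri$
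\begin{align}
(\partial-2L_u)q&=0, & q_u-2pq&=2P^2(\partial-L_u)(\chi/P),\label{Eq}\\
P(\partial-3L_u)M&=2q\bar\chi, & M_u-3pM&=-2|\chi|^2-P^2(\partial-2L_u)(\phi_3/P).\label{EM}
\end{align}
We only use these as necessary conditions.

\section{Gravitational radiation with $\Lambda\neq0$}

Let $D_{ab}$ and $C_{ab}$ be the electric and magnetic parts of $d$ relative to the unit normal to $\scri$. Let $\overline{\mathscr P}(t)$ be the super-Poynting vector of $d$ for an observer $t$. The criteria for absence of gravitational radiation are the following.
\begin{itemize}
\item For $\Lambda>0$, $\overline{\mathscr P}$ vanishes for the normal observer. Equivalently, $C$ and $D$ commute \cite{FSpos}.
\item For $\Lambda<0$, the normal component of $\overline{\mathscr P}(t)$ vanishes for every observer $t$ tangent to $\scri$. Equivalently, $C$ and $D$ are pointwise linearly dependent \cite[Theorem~1]{FSneg}.
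\end{itemize}

Both signs can be treated together. Put $c=|\Lambda|/6$ and
\[
t=\frac{c^{1/2}\tilde k+c^{-1/2}\tilde l}{\sqrt2},\qquad s=\frac{c^{1/2}\tilde k-c^{-1/2}\tilde l}{\sqrt2}.
\]
By \eqref{btetrad}, $t$ is normal and $s$ is tangent to $\scri$ if $\Lambda>0$, and the roles are exchanged if $\Lambda<0$. In terms of the scalars $\phi_j'=c^{1-j/2}\phi_j$ of the boosted tetrad, the flux along $s$ has the standard expression $|\phi_4'|^2+2|\phi_3'|^2-2|\phi_1'|^2-|\phi_0'|^2$. Hence
\begin{equation}\label{flux}
\overline{\mathscr P}(t)\cdot s=\frac{36}{\Lambda^2}|\phi_4|^2+\frac{12}{|\Lambda|}|\phi_3|^2 .
\end{equation}
Either criterion therefore requires $\phi_3=\phi_4=0$.

Conversely, suppose $\phi_3=\phi_4=0$. Then only $\phi_2$ survives, in a tetrad whose real null directions are coplanar with the normal. Up to non-zero constant factors,
\begin{equation}\label{CD}
D=m\,\Pi,\qquad C=N\,\Pi,\qquad \Pi:=\Lambda\,\theta\otimes\theta-h ,
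\end{equation}
and both criteria hold.

\subsection{The Cotton-York tensor and the background metric}

Assume that there is no gravitational radiation. The physical energy-momentum tensor is $O(\Omega^2)$, so $C$ is a constant multiple of the Cotton-York tensor of $h$ and is divergence-free \cite{FSpos,FSneg}. Using $\operatorname{div}\partial_u=-2p$ and $\nabla_{\partial_u}\theta=\iota_{\partial_u}\dd\theta$, we find
\[
0=\operatorname{div}(N\Pi)=2(N_u-3pN)\,\theta-(\partial-3L_u)N\,\dd\zeta-(\bp-3\bar L_u)N\,\dd\bz .
\]
This says that $\dd N=3N\A$. The use of such a conservation law to produce a conformal Killing vector is familiar from the vacuum case \cite{Gath,MP}.

Along any curve, $\dd N=3N\A$ is a linear homogeneous equation for $N$. Since $\scri$ is connected, there are two possibilities.
\begin{itemize}
\item $N$ vanishes nowhere. Then $\A=\frac13\dd\ln|N|$ and a stationary gauge exists. By \eqref{phistat}, $(P,L)$ are Carter data in that gauge.
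\item $N\equiv0$. Together with $\phi_3=\phi_4=0$, this forces $\hat g_0$ to have constant curvature, as proved in Appendix~\ref{aB}.
\end{itemize}
Conversely, Carter data have $\phi_3=\phi_4=0$. The same is true if $\hat g_0$ has constant curvature, because \eqref{phis} then applies to $\hat g_0$, which shares $P$ and $L$ with $\hat g$. We have proved:

\begin{theorem}\label{t1}
Under {\rm(H)}, and for either sign of $\Lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] there is no gravitational radiation at $\scri$;
\item[(b)] $V=0$ and $(\bp-3\bar L_u)(P^2U)=0$;
\item[(c)] the background $\hat g_0$ in \eqref{KS} either has constant curvature or is locally, in a suitable gauge, a Carter solution with $m=q=0$.
\end{enumerate}
\end{theorem}

The proof does not use the field equation for $\Phi_{22}$. It therefore remains valid if null dust flowing along $k$ is added, whose density decays as $|z|^{-2}$ by conservation. Without twist one has $N=0$, so absence of radiation is then equivalent to conformal flatness of $\scri$. This was found in \cite{rockets} for photon rockets with a Killing vector.

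\section{The non-radiating solutions}

For the Maxwell field, the flux along $s$ seen by $t$ is proportional to $|\chi|^2$. The other normal-tangential components of its rescaled energy-momentum tensor are proportional to $q\bar\chi$ and its conjugate. Accordingly, \emph{no electromagnetic radiation at $\scri$} means $\chi=0$.

\subsection{The general solution}\label{sgen}

Let $\phi_3=\phi_4=\chi=0$. Equations \eqref{EM} and $\dd N=3N\A$ give $(\partial-3L_u)m=0$ and $m_u=3pm$. Since $m$ is real,
\begin{equation}\label{dM}
\dd M=3M\A .
\end{equation}

\subsubsection*{Case $M\not\equiv0$}
Here $M$ vanishes nowhere and $\A=\frac13\dd\ln|M|$ is exact.

\subsubsection*{Case $M\equiv0$, $q\not\equiv0$}
Now $d$ vanishes at $\scri$ and \eqref{dM} is empty. We show that $\A$ is still closed. Choose a local gauge with $P=1$. Then \eqref{Eq} reads
\begin{equation}\label{qdeg}
q_u=0,\qquad \partial_\zeta q=2L_uq .
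\end{equation}
At a fixed value of $u$, solve $\partial_\zeta\psi=2L_u$ locally. The function $e^{-\psi}q$ is holomorphic in $\bz$. By the identity theorem and the connectedness of $\scri$, the zero set of $q$ is nowhere dense. Differentiating \eqref{qdeg} with respect to $u$ gives $qL_{uu}=0$, so $L_{uu}=0$ everywhere.

It follows that $K$ is independent of $u$ and that $\Sigma$ is a polynomial of degree at most one in $u$. The operator $\partial-L_u$ and its conjugate preserve such polynomials. Thus \eqref{N} is a polynomial in $u$ whose cubic coefficient is $-\frac43\Lambda\Sigma_u^3$. Since $N=0$ and $\Lambda\neq0$, we get $\Sigma_u=0$. Finally,
\[
\dd\A=(\partial_\zeta\bar L_u-\partial_{\bz}L_u)\,\dd\zeta\wedge\dd\bz=-2\im\Sigma_u\,\dd\zeta\wedge\dd\bz=0 .
\]

\subsubsection*{Case $M\equiv0\equiv q$}
Here $F=0$, and $\hat g=\hat g_0$ has constant curvature by Appendix~\ref{aB}.

\medskip
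In the first two cases we pass to a stationary gauge. Then $(P,L)$ are Carter data by \eqref{phistat}, $M$ is constant by \eqref{dM}, and $q=q(\bz)$ by \eqref{Eq}. The radial Maxwell equation with $\chi=0$ gives
\begin{equation}\label{Fsol}
\Phi_0=0,\qquad \Phi_1=\frac{q}{2z^2},\qquad \Phi_2=-\frac12\bar\delta\left(\frac qz\right).
\end{equation}
Appendix~\ref{aC} shows that the field equations put no further restriction on $q(\bz)$. These fields have $\chi=\phi_3=\phi_4=0$, so the classification is complete.

\begin{theorem}\label{t2}
Under {\rm(H)}, there is neither gravitational nor electromagnetic radiation at $\scri$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $F=0$ and $\hat g$ has constant curvature;
\item[(b)] around each point of $\scri$ there is a gauge in which $(P,L)$ are Carter data, $m$ is constant, $q$ is a holomorphic function of $\bz$, and $F$ is given by \eqref{Fsol}.
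\end{enumerate}
Every choice in (b) solves the Einstein-Maxwell equations and admits the Killing vector $\partial_u$. Its metric is \eqref{NUT} or, away from the axes, \eqref{CP}, with $q=q(\bz)$.
\end{theorem}

Charges depending holomorphically on one coordinate are known for $\Lambda=0$ \cite{DKS,TW} and in the Robinson-Trautman class \cite{ES}. The theorem shows that with $\Lambda\neq0$ this is the only functional freedom left. The mass is constant, and the geometry of $\scri$ depends on finitely many constants.

\subsection{When the gravitational condition suffices}

The condition $\chi=0$ cannot be dropped from Theorem~\ref{t2}. Take $P=1$, $L=q=0$, $\Phi_2=\chi(u)/r$ and $m_u=-2|\chi|^2$. This is the plane-symmetric Vaidya metric sourced by a null Maxwell field \cite{ES,Sen}, and it has no gravitational radiation by \eqref{phistat}. Kowalczy\'nski's solution \cite{Kow} is a twisting example, with $P=1$, $L_u=0$, constant $\Sigma$ and $m$ linear in $u$.

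There are nevertheless three situations in which $\phi_3=\phi_4=0$ implies both $\chi=0$ and constancy of $q$.

\subsubsection*{Vacuum}
Here $q=\chi=0$ by assumption.

\subsubsection*{Type D with a doubly aligned non-null field}
A null rotation about $k$, with some parameter $e$, brings $\Delta$ to the second common principal direction. Thus $\Phi_2+2e\Phi_1=0=\Psi_3+3e\Psi_2$, and
\begin{equation}
Z:=3\Psi_2\Phi_2-2\Psi_3\Phi_1=0 .
\end{equation}
At order $r^{-4}$ this reads $q\phi_3=-3M\chi$, so $M\chi=0$. On the open set where $\chi\neq0$ we would have $M=0$, which contradicts the second equation in \eqref{EM}. Hence $\chi=0$ and Theorem~\ref{t2} applies. For its solutions, Appendix~\ref{aC} gives
\begin{equation}\label{Z}
Z=\frac{P}{2z^5}\left(3M-\frac{|q|^2}{\bar z}\right)\frac{\dd q}{\dd\bz},
\end{equation}
so $q$ is constant. This also shows that the solutions with non-constant $q$ lie outside the Pleba\'nski-Demia\'nski class.

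\subsubsection*{Compact $\scri$}
Let $\scri$ be compact and without boundary, and fix a representative $h$. The argument is an entropy balance for the boundary fluid. Let $\vartheta_\tau$ be the flow of $\partial_u$ and $J_\tau$ its Jacobian, so that $\partial_\tau J_\tau=-2(p\circ\vartheta_\tau)J_\tau$. By \eqref{EM}, the function $Y_\tau:=J_\tau^{3/2}\,(m\circ\vartheta_\tau)$ satisfies
\begin{equation}\label{mono}
\partial_\tau Y_\tau=-2J_\tau^{3/2}\,(|\chi|^2\circ\vartheta_\tau)\le0 .
\end{equation}
The function $E(Y)=\operatorname{sgn}(Y)|Y|^{2/3}$ is continuous and strictly increasing. A change of variables gives
\[
\int_\scri E(Y_\tau)\,\dd\mathrm{vol}_h=\int_\scri E(m\circ\vartheta_\tau)\,J_\tau\,\dd\mathrm{vol}_h=\int_\scri E(Y_0)\,\dd\mathrm{vol}_h .
\]
For $\tau>0$ we have $E(Y_\tau)\le E(Y_0)$ pointwise, so the two are equal. Then \eqref{mono} gives $\chi=0$, with no assumption on the sign or the zeros of $m$.

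If $d\not\equiv0$ on $\scri$, then $M$ vanishes nowhere by \eqref{dM}. The gauge-invariant function $|q|^3/|M|^2$ attains a maximum. In a stationary gauge $M$ is constant and $q$ is holomorphic in $\bz$, so $q$ is constant by the maximum principle and the identity theorem. Altogether:

\begin{theorem}\label{t3}
Assume {\rm(H)} and one of the following:
\begin{enumerate}
\item[(i)] $F=0$;
\item[(ii)] the Weyl tensor is of type D, and $F$ is non-null and aligned with both of its principal null directions;
\item[(iii)] $\scri$ is compact without boundary, and $d\not\equiv0$ on $\scri$.
\end{enumerate}
Then there is no gravitational radiation at $\scri$ if and only if, locally near $\scri$, the space-time is a Carter solution or has constant curvature.
\end{theorem}

Case (ii), together with (i) for the uncharged metrics, expresses the conclusion of \cite{FS,Pod} for $\Lambda\neq0$ without reference to a parametrization. Case (i) replaces the conformal flatness assumed in \cite{MP} by absence of radiation.

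\subsection{Spherical topology and regularity of the axes}

Suppose that the integral curves of $\partial_u$ are the fibres of a smooth fibration $\scri\to S^2$. Consider a solution of Theorem~\ref{t2} which is not of constant curvature.

First, $\A$ is exact. We already know this if $M\not\equiv0$. Otherwise $\A$ is closed, and $\pi_1(\scri)$ is trivial or generated by a circular fibre. Along a fibre with $q\neq0$, equation \eqref{Eq} gives $\A=\frac12\dd\ln|q|$, so the period vanishes. There is thus a global stationary gauge, in which $h_2$, $\Sigma$ and $|q|$ descend to $S^2$. The maximum principle makes $q$ constant.

If $\Sigma=l$ is constant, then $K>0$ by the Gauss-Bonnet theorem, and \eqref{NUT} is the charged Taub-NUT-(A)dS metric. When the fibres are lines, the fibration has a global section. Since $\dd\theta$ is $-2l$ times the area form of $h_2$, Stokes' theorem then gives $l=0$.

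If $\Sigma$ is not constant, let $x_-<x_+$ be its extreme values. By section~\ref{sCarter} and continuity,
\[
|\nabla\Sigma|^2=\cP(\Sigma),\qquad \nabla\nabla\Sigma=\tfrac12\cP'(\Sigma)\,h_2
\]
on the whole sphere. Rotating $\nabla\Sigma$ by a right angle gives a global Killing field of $h_2$. It vanishes at the extrema, where its flow rotates the tangent plane with angular velocity $\frac12|\cP'(x_\pm)|$. An isometry is determined by its value and differential at one point. So both velocities are non-zero and give the same minimal period, which means $\cP'(x_-)=-\cP'(x_+)>0$.

Write $\cP=(x-x_-)(x_+-x)\mathcal R(x)$ with $\mathcal R$ quadratic. The last condition is $\mathcal R(x_-)=\mathcal R(x_+)$, so $\cP$ is even about $x_0=(x_-+x_+)/2$. By \eqref{quartics}, its cubic coefficient about $x_0$ is $-\frac43\Lambda x_0$. Hence $x_0=0$ and $N=0$. Since $\cP(0)>0$, a constant change of gauge sets $\mathcal R(0)=1$. With $a:=x_+$,
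\[
\cP=(a^2-x^2)\Big(1+\frac\Lambda3x^2\Big),\qquad \cQ=(r^2+a^2)\Big(1-\frac\Lambda3r^2\Big)-2mr+|q|^2 .
\]
This is the Kerr-Newman-(A)dS metric.

\begin{theorem}\label{t4}
Assume {\rm(H)}, and that the projection of $k$ fibres $\scri$ smoothly over $S^2$. If there is neither gravitational nor electromagnetic radiation, the solution is locally, near $\scri$, Kerr-Newman-(A)dS or charged Taub-NUT-(A)dS, with vanishing parameters allowed. If the fibres are lines, it is Kerr-Newman-(A)dS.
\end{theorem}

\section{Conclusions}

For Einstein-Maxwell fields with $\Lambda\neq0$ satisfying (H), we have shown the following.
\begin{itemize}
\item The flux of tidal energy \eqref{flux} is a sum of squares determined by $P$ and $L$. It vanishes exactly for the Kerr-Schild metrics \eqref{KS} over (A)dS or a massless vacuum Carter background.
\item The solutions without radiation of either kind are Carter's, with the charge promoted to a holomorphic function.
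\item In vacuum, for doubly aligned type D, and for compact $\scri$ with $d\not\equiv0$, every solution other than Carter's and (A)dS radiates gravitationally.
\item With spherical topology, only Kerr-Newman-(A)dS and charged Taub-NUT-(A)dS are free of both kinds of radiation.
\end{itemize}

Two problems are not settled here. When $\chi\neq0$, Theorem~\ref{t1} characterizes the absence of gravitational radiation, but we have not listed all the corresponding solutions of \eqref{Eq}--\eqref{EM}. Also, for $\Lambda<0$ we have excluded rays tangent to $\scri$. That case behaves differently: Kaigorodov's type-N vacuum \cite{ES} has a conformally flat boundary, and so does not radiate.

\appendix

\section{Radial integration}\label{aA}

We follow the classical procedure for $\Lambda=0$ \cite{TW,Lind,ES}, keeping the terms in $\Lambda$. In vacuum the resulting metric is known; see \cite{Gath,Arenas} for its holographic form.

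From \eqref{defs},
\begin{equation}\label{aux}
W=-rL_u+\im S,\qquad Xz=zL_u,\qquad \bar Xz=z\bar L_u+2\im\bar S,\qquad \Sigma_u-2p\Sigma=-P^2\imm\partial(\bar L_u).
\end{equation}
The brackets needed for the tetrad \eqref{tetrad} are
\begin{gather*}
[\Delta,\partial_r]=H_r\partial_r,\qquad [X,\partial_r]=-L_u\partial_r,\qquad [X,\Delta]=L_u\partial_u+(\Delta W-XH)\partial_r,\\
[\bar X,X]=-2\im\Sigma P^{-2}\partial_u+(X\bar W-\bar XW)\partial_r .
\end{gather*}
For any $H$, comparison with the NP commutators gives $\kappa=\sigma=\varepsilon=\tau=\pi=\lambda=0$ and
\begin{gather}
\rho=-\frac1z,\qquad \alpha=\frac Pz\left(\tfrac12\bp\ln P-\bar L_u\right),\qquad \beta=-\frac{\partial P}{2\bar z},\label{c0}\\
\gamma+\bar\gamma=H_r,\qquad \mu=\gamma-\bar\gamma-p-\frac{H+\im\Sigma_u}{\bar z},\label{c1}\\
|z|^2\imm\mu=\Sigma H-r(\Sigma_u-2p\Sigma)+P^2\re[(\partial-L_u)\bar S],\label{c2}\\
\nu=\frac Pz\left(\bp H-\bar WH_r-2\bar L_uH-\bar W_u\right).\label{c3}
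\end{gather}
Equations \eqref{c1}--\eqref{c2} determine $\gamma$ and $\mu$ uniquely. We need the Ricci identities \cite[ch.~7]{ES}
\begin{gather}
\Delta\rho=(\gamma+\bar\gamma-\bar\mu)\rho-\Psi_2-R/12,\label{R1}\\
\delta\alpha-\bar\delta\beta-|\alpha|^2-|\beta|^2+2\alpha\beta=\mu\rho+\gamma(\rho-\bar\rho)-\Psi_2+\Phi_{11}+R/24,\label{R2}\\
\gamma_r=\Psi_2+\Phi_{11}-R/24,\label{R3}\\
\Psi_3+\Phi_{21}=\nu_r,\qquad \Psi_4=(\bar\delta+3\alpha+\bar\beta)\nu,\label{R4}\\
\Phi_{22}=(\delta+3\beta+\bar\alpha)\nu-(\Delta+\mu+\gamma+\bar\gamma)\mu .\label{R5}
\end{gather}
For constant $R$ we have the Bianchi identities
\begin{gather}
\partial_r\Psi_2=3\rho\Psi_2+2\rho\Phi_{11},\qquad \delta\Psi_2=2\rho\Phi_{12},\label{B1}\\
(\Delta+3\mu)\Psi_2+2\mu\Phi_{11}=(\delta+2\beta)(\Psi_3+\Phi_{21})-(\partial_r-\bar\rho)\Phi_{22}.\label{B2}
\end{gather}
The Maxwell equations are
\begin{gather}
\partial_r\Phi_1=2\rho\Phi_1,\qquad \partial_r(z\Phi_2)=P\bar X\Phi_1,\label{M1}\\
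\delta\Phi_1=0,\qquad (\delta+2\beta)\Phi_2=(\Delta+2\mu)\Phi_1 .\label{M2}
\end{gather}

\subparagraph{The function $H$.}
Equations \eqref{M1} and the first of \eqref{B1} integrate to \eqref{fields}. Using \eqref{c1}, equation \eqref{R1} becomes
\begin{equation}\label{gamma}
2\gamma=-p-z(\Psi_2+R/12).
\end{equation}
Integrating $H_r=\gamma+\bar\gamma$ gives \eqref{H}, with $H_0$ still to be found. All quantities are now rational in $r$, so their expansions may be differentiated.

Multiply \eqref{R2} by $|z|^2$. By \eqref{c0} and \eqref{aux}, the left side is
\[
P^2\left[\tfrac12(\partial\bp+\bp\partial)\ln P-\partial(\bar L_u)\right]=\tfrac12K+\im(\Sigma_u-2p\Sigma).
\]
Up to terms $O(r^{-1})$ containing $M$ or $q$, the right side is
\[
-\bar z\mu+2\im\Sigma\gamma+\tfrac\Lambda6|z|^2=H_0+\tfrac56\Lambda\Sigma^2+\im(\Sigma_u-2p\Sigma).
\]
This fixes $H_0$. Eliminating $\mu$ between \eqref{c1} and \eqref{c2} gives
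\begin{equation}\label{Nexact}
2|z|^2\imm\gamma-2\Sigma H-2pr\Sigma=P^2\re[(\partial-L_u)\bar S].
\end{equation}
Up to terms of the same kind, the left side is $N-\frac\Lambda3\Sigma^3-2\Sigma H_0$. This proves \eqref{N}.

\subparagraph{The Weyl scalars.}
Insert \eqref{H} in \eqref{c3}. The terms in $r^2$ cancel. Using $G_u=\bp p-p\bar L_u-\bar L_{uu}$, the bracket equals
\[
rU+(\bp-2\bar L_u)H_0+\im(\bar S_u-p\bar S)+O(r^{-1}).
\]
Hence
\begin{equation}\label{nu}
\nu=PU+PV/z+O(r^{-2}),
\end{equation}
with no remainder if $M=q=0$. As $\Phi_{21}=O(r^{-3})$, equations \eqref{R4} give \eqref{phis}.

\subparagraph{The equations at $\scri$.}
The first equation in \eqref{Eq} is $\delta\Phi_1=0$. The first in \eqref{EM} is the order $r^{-4}$ of $\delta\Psi_2=2\rho\Phi_{12}$. Next, \eqref{c1} and \eqref{gamma} give $\mu-\Delta z/z=-p+O(r^{-1})$. So for $f$ independent of $r$,
\[
(\Delta+j\mu)(fz^{-j})=(f_u-jpf)\,r^{-j}+O(r^{-j-1}).
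\]
The order $r^{-2}$ of the second equation in \eqref{M2} is then the second equation in \eqref{Eq}. The order $r^{-3}$ of \eqref{B2} is the second equation in \eqref{EM}. In the latter, the terms in $|q|^2$ add up to $\frac\Lambda6(-4+3+1)|q|^2=0$.

\section{The background with $N=0$}\label{aB}

Suppose that $P$ and $L$ give $N=\phi_3=\phi_4=0$. We compute the curvature of $\hat g_0$, for which $H=-\Lambda r^2/6-pr+H_0$, without assuming any field equation for it.

The function $\gamma=-p/2-\Lambda z/6$ satisfies $\gamma+\bar\gamma=H_r$. It also satisfies \eqref{Nexact}, because $N=0$. It is therefore the spin coefficient of $\hat g_0$. The calculations of Appendix~\ref{aA} now have no remainders, and \eqref{gamma}, \eqref{R2} and \eqref{R3} read
\[
\Psi_2+\frac R{12}=\frac\Lambda3,\qquad -\Psi_2+\Phi_{11}+\frac R{24}=\frac\Lambda6,\qquad \Psi_2+\Phi_{11}-\frac R{24}=-\frac\Lambda6 .
\]
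Thus $\Psi_2=\Phi_{11}=0$ and $R=4\Lambda$, and \eqref{B1} gives $\Phi_{12}=0$.

By \eqref{nu}, $\nu=PU$ is independent of $r$. Equations \eqref{R4} then give $\Psi_3=0$ and $\Psi_4=\phi_4/z=0$. Finally, \eqref{B2} gives $\partial_r\Phi_{22}=\bar\rho\,\Phi_{22}$, while the contracted Bianchi identity gives $\partial_r\Phi_{22}=(\rho+\bar\rho)\Phi_{22}$. Hence $\Phi_{22}=0$, and $\hat g_0$ has constant curvature.

\section{The solutions with a holomorphic charge}\label{aC}

Take Carter data, a constant $m$, any holomorphic $q(\bz)$, and the field \eqref{Fsol}. Fix $\zeta_0$ and compare with the Carter solution of constant charge $q(\bz_0)$. By \eqref{Eq}, \eqref{EM} and \eqref{M1}, the Maxwell field of that solution is \eqref{Fsol} after a constant duality rotation. Any expression free of derivatives of $q$ takes the same value in both configurations at $\zeta=\zeta_0$. As $\zeta_0$ is arbitrary, it suffices to check that the derivatives of $q$ cancel from each field equation.

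The coefficients $\rho,\alpha,\beta$ do not contain $q$, and $\gamma,\mu$ contain no derivative of it. By \eqref{R1}--\eqref{R3}, neither do $R$, $\Phi_{11}$ and $\Psi_2$. Hence $R=4\Lambda$, $\Phi_{11}=2|\Phi_1|^2$, and $\Psi_2$ is given by \eqref{fields}.

Put $w=q/z$. In the stationary gauge,
\[
Xz=Xw=0,\qquad \bar\alpha=-\beta,\qquad \nu=\bar\delta H,\qquad (\delta+2\beta)\bar\delta=P^2|z|^{-2}X\bar X .
\]
Moreover, $X$ commutes with $\partial_r$, and $[X,\bar X]$ is a combination of $\partial_u$ and $\partial_r$.

The Maxwell equations \eqref{M1} and $\delta\Phi_1=0$ are immediate. The remaining one contains no derivative of $q$, because $X\bar Xw=[X,\bar X]w$. From \eqref{B1},
\[
\Phi_{12}=-\frac z2\,\delta\Psi_2=-\frac{q}{2z^2}\,\delta\bar w=2\Phi_1\bar\Phi_2 .
\]
The charge enters $H$ only through $|w|^2/2$, and
\[
X\bar X|w|^2=|\bar Xw|^2+\bar w\,[X,\bar X]w .
\]
By \eqref{R5}, $\Phi_{22}-\frac12|\bar\delta w|^2=\Phi_{22}-2|\Phi_2|^2$ contains no derivative of $q$, so it vanishes. All the field equations hold.

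Finally, write $q'=\dd q/\dd\bz$. By \eqref{Fsol} and \eqref{R4}, the terms with derivatives of $q$ are $-Pq'/(2z^2)$ in $\Phi_2$ and $-P\bar qq'/(z^3\bar z)$ in $\Psi_3$. The other terms cancel in $Z$, because Carter solutions are doubly aligned. This gives \eqref{Z}.

\end{document}
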